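# A Converse to the Bochner Vanishing Theorem

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

A. In this paper we show that on a simply connected manifold the vanishing of a Betti number can be accounted for by curvature.

Let $\Delta^q=\nabla^*\nabla+R^q$ be the Weitzenböck formula for $q$-forms on a closed manifold $M^n$, and let $R^q_0(x)$ be the lowest eigenvalue of $R^q$ at $x$. Bochner's theorem gives $H^q(M;\mathbb R)=0$ if $R^q>0$. Elworthy and Rosenberg [E-R1] reached the same conclusion from the positivity of the Schrödinger operator $\Delta+R^q_0$ on functions. In [E-R] they obtained the vanishing of integral homology and homotopy groups, but had to add the second fundamental form of an immersion to the potential. This leaves the question of how much topology the intrinsic hypotheses really control.

For simply connected $M$ we prove that $\Delta+R^q_0>0$ can be achieved *whenever* $H^q(M;\mathbb R)=0$, provided $2\le q\le n-2$ and $q$ lies outside a window of width about $\sqrt{2n}$ around $n/2$. Such a window must be excluded in general. For the Witten Laplacian no window is needed, and the curvature term can be made positive pointwise. The same is true of $R^q$ itself after multiplying $M$ by a sphere.

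We know of no earlier converse in these degrees. Examples with $R^q>0$ come from positive curvature operator [G-M] and from products. By Hoelzel's theorem [Ho] the condition survives surgery on spheres of dimension at most $\min(q,n-q)-2$, but these surgeries do not change $H_q$. Vanishing theorems with weights appear in [Lo], [P-W]. The closest existence results concern $q=1$, which we do not treat. Reiser and Tripaldi [R-T] construct positive Bakry–Émery Ricci curvature on simply connected spin 5-manifolds, and W.-Q. Li [Li] considers homotopy spheres.

B. To fix the notation, $\Delta$ is the nonnegative Laplacian on functions, and $d\Lambda^q(S)$ is the extension of a symmetric tensor $S$ to $q$-forms as a derivation. For $f\in C^\infty(M)$, the curvature term of the Hodge Laplacian for the measure $e^{-f}d\mathrm{vol}$ is
$$R^q_f=R^q+d\Lambda^q(\operatorname{Hess}f).$$
Its sign is unchanged when the metric is multiplied by a constant. If an orthonormal base $\{e_j\}$ diagonalizes the curvature operator, with sectional curvatures $K_{jl}$, then the monomial $e_I$ is an eigenvector of $R^q$ with eigenvalue
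$$\sum_{j\in I,\ l\notin I}K_{jl}. \tag{0.1}$$
We call the $e_j$, $j\in I$, the *legs* of $e_I$. In general a lower bound $c$ for the curvature operator gives $R^q\ge q(n-q)c$ [G-M].

C. The paper is arranged as follows. In §1 we construct a Morse–Bott function with no isolated critical point of index $q$. Torsion forces an ordinary Morse function to have such points, so we let critical lens spaces carry the torsion instead. In §2 we shrink the lens spaces and their normal spheres, and use a large multiple of the function as a conformal exponent. This gives our first main result.

**Theorem 2D:** *Let $M^n$ be closed and simply connected, let $2\le q\le n-2$, and suppose that $|n-2q|>1+\sqrt{2n-3}$. Then $M$ has a metric with $\Delta+R^q_0>0$ if and only if $H^q(M;\mathbb R)=0$.*

For $|n-2q|\le\sqrt{2n}$ the condition $\Delta+R_0^q>0$ implies the existence of a metric of positive scalar curvature, and the statement fails for some homotopy spheres (Proposition 2E). The two thresholds differ by less than one.

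In §3 we attach the handles of the Morse–Bott function one at a time, keeping the boundary convex. This gives the second main result.

**Theorem 3D:** *Let $M^n$ be closed and simply connected, $n\ge 9$, and let $2\le q\le n-2$. The following are equivalent:*

*(i) $H^q(M;\mathbb R)=0$;*

*(ii) $M$ has a metric and a function $f$ with $R^q_f>0$;*

*(iii) $M\times S^N$ has a metric with $R^q>0$ for all large $N$.*

Thus these conditions place no restriction on torsion, on homotopy groups, or on the smooth structure, beyond what follows from (i).

D. Concentrating an operator near a critical set is Witten's idea [W]. The shrinking in §2 is modelled on Cheeger's deformation [C]. The band moves in §1 are a simple case of ambient surgery on intersections, cf. [H-Q]. The passage from a weight to a warped sphere is due to Lott [Lo] for $q=1$.

# 1 Morse–Bott functions: replacing torsion by lens spaces

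A. Call a Morse–Bott function *special* if each critical manifold $C$ is a point or a three-dimensional lens space, and the negative and positive normal bundles $\xi,\eta$ of $C$ are orientable. Their ranks are the *index* and the *coindex* of $C$. Passing $C$ attaches the handle $D(\xi)\times_C D(\eta)$ along $S(\xi)\times_C D(\eta)$. Conversely, a decomposition into such handles comes from a special function.

An orientable bundle of rank at least two over a lens space is the sum of a complex line bundle and a trivial bundle. Its Chern class is torsion. Hence $\xi$ and $\eta$ have flat orthogonal connections, which we fix.

We need one operation on handles. Suppose that $\xi$ has rank $i$ over a compact manifold $N^{n-i}$, and that $D(\xi)$ has been attached to a level set along $S(\xi)$. The new level set contains $\partial N$, with tubular neighbourhood $D(\xi|_{\partial N})$. The complement of this tube is the old level set with $S(\xi)$ removed.

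Suppose that the next handle has index $i+r$, and that its attaching sphere meets $\partial N$ transversely in an $(r-1)$-sphere which is unknotted in the attaching sphere. Write the handle as $D^r\times D^i\times D^{n-i-r}$. By uniqueness of tubular neighbourhoods we may assume that $S^{r-1}\times D^i\times D^{n-i-r}$ is attached by a bundle map into the tube, and that the rest is attached outside the tube. The union is then again a $D^i$-bundle attached along its sphere bundle. Its base is $N$ with an $r$-handle added. We say that the handle has been *absorbed*.

B. The next lemma removes a critical point of index $\lambda$ which carries only torsion.

**Lemma 1B.** *Let $Z^n$ be obtained from a collar on a closed, connected, simply connected manifold $X$ by attaching two handles, of indices $\lambda$ and $\lambda+1$, with incidence number $\pm k$. Suppose that $k\ge2$ and $2\le\lambda\le n-5$. Then $Z$ has a special function whose critical set is, in increasing order, a point of index $\lambda-2$, a lens space of index $\lambda-1$, and three points of indices $\lambda+1,\lambda+2,\lambda+3$. The points of indices $\lambda+1$ and $\lambda+2$ have incidence number $\pm k$.*

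**Proof.** Set $i=\lambda-1\ge1$ and $c=n-i\ge6$. In a ball in the collar introduce cancelling handles of indices $i-1$ and $i$, and let $X^-$ be the level between them. Regard the $i$-handle as $D(\xi)$ over $N_0=D^c$. Its belt sphere $\partial N_0$ is an unknotted sphere in a ball.

By a finger move, make the attaching sphere of the $\lambda$-handle meet $\partial N_0$ in two points, and absorb this handle. The points have opposite signs, so $\xi$ remains orientable. Its base is now $N_1=S^1\times D^{c-1}$.

Let $Y$ be the new level, let $Q=\partial N_1\subset Y$, and let $\Sigma\cong S^{i+1}$ be the attaching sphere of the $(\lambda+1)$-handle, made transverse to $Q$. The belt sphere of the $\lambda$-handle is $\{\mathrm{pt}\}\times S^{c-2}\subset Q$. Thus $\Sigma\cap Q$ is an oriented 1-manifold of class $\pm k$ in $H_1(Q)$. We isotope $\Sigma$ so that the intersection becomes a single unknotted circle in $\Sigma$.

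The complement of the tube about $Q$ is $X^-\setminus S(\xi)$, and $S(\xi)$ is a neighbourhood of a submanifold of codimension $c-1\geq 5$. So the components of this complement are simply connected if $i\ne2$. If $i=2$, its fundamental group is generated by a meridian of $Q$. In every case, an arc in the complement with its ends on the tube can be deformed into the boundary of the tube.

Let $\alpha\subset\Sigma$ be the core arc of a band attached to $\Sigma\cap Q$ compatibly with the orientation. By the last paragraph and general position, there are an arc $\beta\subset Q$ and an embedded disc $D$ bounded by $\alpha\cup\beta$, which meets $\Sigma$ only in $\alpha$ and $Q$ only in $\beta$. Here we use that $\Sigma$ has codimension $c-2\geq 4$.

Define a frame $(v,z_2,\dots,z_i)$ normal to $D$ over $\partial D$ as follows. Along $\alpha$ it frames $\alpha$ in $\Sigma$, with $v$ tangent to the band. Along $\beta$ the vector $v$ is tangent to $Q$ and the $z_j$ are normal to $Q$. The compatibility of orientations is exactly the condition for continuing the $z_j$ along $\beta$.

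The normal bundle of $D$ has rank $n-3\ge i+2$, so the Stiefel manifold of its $i$-frames is simply connected, and the frame extends over $D$. As in the Whitney lemma [M, §6], this gives coordinates $(u,v,x,z)\in\mathbb R\times\mathbb R\times\mathbb R^{c-3}\times\mathbb R^i$ near $D$ with
$$Q=\{z=0\},\qquad \Sigma=\{x=0,\ z_1=1-u^2+v^2\},$$
in which $D$ is the region $0\le z_1\le1-u^2$ of the $(u,z_1)$-plane. Push $\Sigma$ down in the $z_1$ direction near $\alpha$, until $\alpha$ lies in $\{z_1<0\}$. This changes $\Sigma\cap Q$ by surgery along the band.

Such surgeries turn any nonempty oriented link of circles in $S^{i+1}$ into one unknotted circle. For $i\ne2$ we join adjacent components. For $i=2$ we write a connected Seifert surface as a disc with bands, and cut the bands.

We can therefore absorb the second handle. Apart from the collar and the $(i-1)$-handle, $Z$ is now an oriented $D^i$-bundle over
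$$N=(S^1\times D^{c-1})\cup(\text{a 2-handle winding $k$ times}).$$

Let $B$ be the rational homology 4-ball with one handle of each index $0,1,2$, whose 2-handle winds $k$ times and whose boundary is the lens space $L=L(k^2,k-1)$ [G-S, §8.5]. In $S^1\times S^{c-2}$ homotopic circles are isotopic, and each has two framings. Since $\pi_1SO(c-4)\to\pi_1SO(c-2)$ is onto, both framings occur among oriented $D^{c-4}$-bundles over $B$. Hence $N$ is such a bundle.

Turning $B$ upside down, we obtain it from $L\times[-1,1]$ by attaching handles of indices $2,3,4$, the first two with incidence number $\pm k$. So $D(\xi)$ consists of a handle over $L$ of index $i$, followed by ordinary handles of indices $i+2,i+3,i+4$. Their incidence numbers are unchanged, as $\xi$ is orientable. $\square$

C. **Proposition 1C.** *Let $M^n$ be closed and simply connected, with $n\ge9$, $2\le q\le n-5$ and $H^q(M;\mathbb R)=0$.*

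*(i) $M$ has a special function with no isolated critical point of index $q$, whose lens spaces all have index in $\{q-2,q-1\}\setminus\{0\}$.*

*(ii) If $n-2q\ge4$, then $M$ has a special function with no isolated critical point of index $q$ or $n-q$, whose lens spaces all have index or coindex in $\{q-2,q-1\}\setminus\{0\}$.*

**Proof.** By Smale's theorem [S], the basis theorem and the Whitney trick [M, §§6, 7], $M$ has a handle decomposition with the following properties. There is one handle each of index $0$ and $n$, and none of index $1$ or $n-1$. The chain complex is a direct sum of complexes $\mathbb Z$ and $\mathbb Z\xrightarrow{k}\mathbb Z$ with $k\ge2$. For handles of adjacent indices, the geometric and algebraic incidence numbers agree up to sign.

Since $H^q(M;\mathbb R)=0$, each $q$-handle belongs to a pair of indices $(q-1,q)$ or $(q,q+1)$. We can order the handles so that each such pair is consecutive. The 2-handles still precede the $(n-2)$-handles, so all intermediate levels are connected and simply connected.

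To a pair $(q,q+1)$ apply Lemma 1B with $\lambda=q$. A pair $(q-1,q)$ occurs only if $q\ge3$, and to it we apply the lemma with $\lambda=q-1$. This leaves a new pair $(q,q+1)$, followed by a $(q+2)$-handle. These three handles have index at least three and coindex at least two, so the level below them is connected and simply connected. A second application of the lemma removes the new pair. This proves (i).

The new isolated critical points have indices at most $q+3$. For (ii) we can therefore treat the $(n-q)$-handles in the same way, upside down. $\square$

# 2 Conformal changes: positivity of the Schrödinger operator

A. Set
$$\nu=n-2q,\qquad \kappa=\tfrac14(n-2)^2-q(n-q-1)=\tfrac14\big((\nu-1)^2-2n+3\big).$$
If $g=e^{2h}\hat g$, the conformal transformation law for the curvature tensor and (0.1) give
$$e^{2h}R^q=\hat R^q-\nu\,d\Lambda^q(S)-q\operatorname{tr}S,\qquad S=\operatorname{Hess}h-dh\otimes dh+\tfrac12|dh|^2\hat g. \tag{2.1}$$
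Everything on the right is computed with $\hat g$.

**Lemma 2A.** *Suppose that $\nu\ge0$, and let $V$ be the lowest eigenvalue of*
$$\hat R^q-\nu\,d\Lambda^q(\operatorname{Hess}h)+\big(\tfrac\nu2-1\big)\operatorname{tr}\operatorname{Hess}h .$$
*If there is a vector field $X$ with*
$$V+\kappa|dh|^2+\operatorname{div}X-|X|^2>0, \tag{2.2}$$
*then $\Delta+R^q_0>0$ for $g$.*

**Proof.** For $u=e^{-(n-2)h/2}v$, integration by parts gives
$$\int|du|_g^2\,d\mathrm{vol}_g=\int\Big(|dv|^2+\big(\tfrac{n-2}2\operatorname{tr}\operatorname{Hess}h+\tfrac{(n-2)^2}4|dh|^2\big)v^2\Big)d\mathrm{vol}_{\hat g}.$$
Discard the nonnegative term $\nu\,d\Lambda^q(dh\otimes dh)$ in (2.1). The quadratic form of $\Delta+R_0^q$ is then at least $\int|dv|^2+(V+\kappa|dh|^2)v^2$. Finally, expanding $\int|dv+vX|^2\ge0$ gives $\int|dv|^2\ge\int(\operatorname{div}X-|X|^2)v^2$. $\square$

B. Let $w$ be a special function. For each critical manifold $C$ choose a number $\theta>0$. After multiplying $w$ by a constant, the Morse–Bott lemma gives disjoint neighbourhoods $\{|x|^2+|y|^2\le9\}\subset\xi\oplus\eta$ on which
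$$w=w(C)-\tfrac\theta2|x|^2+\tfrac12|y|^2.$$
Fix a metric on $M$ which on these neighbourhoods is the local product of the Euclidean fibre metrics and a metric $g_C$ of curvature one.

Each of $\xi,\eta$ of rank at least two may be declared *shrunk*. Let $z_1,\dots,z_p$ consist of the radial coordinate of each shrunk bundle and local parallel Cartesian coordinates on the remaining bundles. Thus $w=w(C)+\frac12\sum\mu_jz_j^2$ with $\mu_j\in\{-\theta,1\}$. The *small factors* are $C$ and the unit spheres of the shrunk bundles.

Let $\chi$ be a cutoff function of $|x|^2+|y|^2$, equal to one on $U=\{|x|^2+|y|^2\le1\}$ and zero where $|x|^2+|y|^2\ge4$. For large $T$ put
$$m=T^{2\chi}-1,\qquad P_j=1+mz_j^2,\qquad \rho_j=z_jP_j^{-1/2},\qquad \rho_C=(1+m)^{-1/2}.$$
Change the metric near $C$ to
$$\hat g=\sum dz_j^2+{\sum}'\rho_j^2\,g_{S_j}+\rho_C^2\,g_C ,$$
where $\sum'$ runs over the shrunk bundles and $S_j$ is the unit sphere. This metric is smooth: if $\xi$ is shrunk, for example, its contribution is
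$$|dx|^2-\frac{m}{1+m|x|^2}\big(|x|^2|dx|^2-\langle x,dx\rangle^2\big).$$

**Lemma 2B.** *For $\hat g$ the function $|dw|$ is independent of $T$. Moreover, $\operatorname{Hess}w=O(\log T)$ and $\hat R^q\ge-O(T\log T)$, uniformly on $M$.*

**Proof.** The first statement is clear. We have
$$d\log\rho_j=\frac{dz_j}{z_jP_j}+\epsilon_j,\qquad \epsilon_j=-\frac{z_j^2\,dm}{2P_j},\qquad d\log\rho_C=-(\log T)\,d\chi .$$
Note that $|dm|=O((1+m)\log T)$, $|\operatorname{Hess}m|=O((1+m)\log^2T)$ and $z_j^2(1+m)=O(P_j)$, with derivatives taken in the variables $z$. So $\epsilon_j$ is a multiple of $d\chi$ with coefficient $O(\log T)$. Also $\partial\chi/\partial z_j=O(z_j)$.

On a small factor with warping function $\rho$, the Hessian of $w$ has eigenvalue $\langle dw,d\log\rho\rangle=O(\log T)$. Its other eigenvalues are the $\mu_j$.

The metric is a multiply warped product over a flat base. The eigenvalues of its curvature operator are therefore zero, those of $-\operatorname{Hess}\rho/\rho$, and the numbers
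$$-\langle d\log\rho,d\log\tilde\rho\rangle,\qquad \rho^{-2}-|d\log\rho|^2,$$
where $\rho,\tilde\rho$ belong to different factors. By the estimates above these numbers are at least $-O(\log^2T)$, as is $-\operatorname{Hess}\rho_C/\rho_C$. One more differentiation gives
$$-\frac{\operatorname{Hess}\rho_j}{\rho_j}=\frac{3m}{P_j^2}\,dz_j^2+O\Big(\frac{z_j|dm|}{P_j}+\frac{z_j^2|\operatorname{Hess}m|}{P_j}+\frac{z_j^4|dm|^2}{P_j^2}\Big).$$
The error is $O(\sqrt{1+m}\,\log T+\log^2T)=O(T\log T)$. $\square$

C. Call $I\subset\{1,\dots,p\}$ *relevant* if $q-|I|$ is the sum of the dimensions of some of the small factors, the empty sum being allowed.

**Proposition 2C.** *Suppose that $\nu>0$ and $\kappa>0$. Suppose that at every critical manifold and for every relevant $I$,*
$$E(I):=\sqrt\kappa\sum_j|\mu_j|-\nu\sum_{j\in I}\mu_j+\big(\tfrac\nu2-1\big)\sum_j\mu_j>0. \tag{2.3}$$
*Then $e^{2Tw}\hat g$ has $\Delta+R^q_0>0$ for large $T$.*

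**Proof.** We verify (2.2) with $h=Tw$. Choose $0<\kappa_1<\kappa_2<\kappa$ and $\delta>0$ such that every $E(I)$ remains at least $\delta$ when $\kappa$ is replaced by $\kappa_1$.

On $U$ we have $m=T^2-1$, and $\hat g$ is a local product with nonnegative curvature operator. Planes tangent to a single small factor have curvature at least $m$. In the adapted frame $\operatorname{Hess}w$ is diagonal, with eigenvalues $\mu_j$ on $\partial_j$, $\mu_j/P_j$ on $S_j$, and zero on $C$.

Consider a monomial $q$-form. If its legs include some but not all directions of a small factor, then by (0.1) its eigenvalue in Lemma 2A is at least $m-O(T)$. Otherwise its legs among the $\partial_j$ form a relevant set. Hence, for a constant $c_1$ and large $T$,
$$V\ge T\Big(\delta-\sqrt{\kappa_1}\sum|\mu_j|\Big)-c_1\sqrt m\,{\sum}'P_j^{-1}\qquad\text{on }U.$$

Define a smooth vector field on $U$ by
$$X_0=T\sqrt{\kappa_1}\sum|\mu_j|z_j\,\partial_j+c_1{\sum}'\arctan(\sqrt m\,z_j)\,\partial_j .$$
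Since $0\le\partial_j\log\rho_j\le 1/z_j$, we have $\operatorname{div}X_0=O(T)$ and
$$\operatorname{div}X_0\ge T\sqrt{\kappa_1}\sum|\mu_j|+c_1\sqrt m\,{\sum}'P_j^{-1}.$$
Moreover $|X_0|\le T\sqrt{\kappa_1}\,|dw|+O(1)$, so $|X_0|^2\le\kappa_2T^2|dw|^2+O(1)$.

Let $X=\zeta X_0$, where $\zeta$ is a fixed cutoff supported in the sets $U$ and equal to one near the critical set. Near the critical set the left side of (2.2) is at least $\delta T-O(1)$. Elsewhere $|dw|$ is bounded away from zero, and by Lemma 2B the left side is at least $(\kappa-\kappa_2)T^2|dw|^2-O(T\log T)$. $\square$

D. We can now prove the first main result.

**Theorem 2D.** *Let $M^n$ be closed and simply connected, let $2\le q\le n-2$, and suppose that $|n-2q|>1+\sqrt{2n-3}$. Then $M$ has a metric with $\Delta+R^q_0>0$ if and only if $H^q(M;\mathbb R)=0$.*

**Proof.** Necessity is the theorem of [E-R1]. For sufficiency we may assume $q<n/2$, since $R_0^q=R_0^{n-q}$. The hypotheses then give $n\ge9$, $\nu\ge5$ and $\kappa>0$. Take $w$ from Proposition 1C(ii). We must arrange (2.3).

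At a critical point of index $0$ or $n$, shrink the normal bundle. Then $p=1$, the only nontrivial small factor is $S^{n-1}$, and no set is relevant.

At the other critical manifolds, shrink every bundle of rank at least two and take $\theta=1$. Then $p=2$, and $E(I)=2\sqrt\kappa>0$ if $|I|$ is $0$ or $2$. It remains to see when a set with one element is relevant. At a point of index $\lambda$ this requires $q\in\{1,\lambda,n-\lambda,n-1\}$, which is excluded. At a lens space of index or coindex $i\in\{q-2,q-1\}$, the small factors have dimensions $3$, $i-1$ and $n-4-i>q$. So it requires $q-1\in\{0,3,i-1,i+2\}$, which happens only for $q=4$.

For lens spaces with $q=4$ we choose differently. Here $4\kappa=(\nu-6)(\nu+2)$, so $\nu\ge7$ and $\sqrt\kappa\ge3/2$.

(a) If the index is $2$ or $3$, shrink neither bundle. The rank of $\eta$ is at least $n-6=\nu+2$, and $|I|\le4$. At $\theta=0$ we would have
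$$E(I)\ge(\nu+2)\big(\sqrt\kappa+\tfrac\nu2-1\big)-4\nu\ge8 .$$
So (2.3) holds for small $\theta$.

(b) If the coindex is $2$, shrink only $\xi$. Its sphere has dimension greater than four. Now $p=3$, and relevant sets have one element. At $\theta=0$ we would have $E(I)\ge2\sqrt\kappa-2>0$, so again a small $\theta$ works.

(c) If the coindex is $3$, shrink only $\xi$ and take $\theta=3$. Now $p=4$ and $\sum\mu_j=0$, and relevant sets have one or four elements. Thus $E(I)\ge6\sqrt\kappa-\nu$, which is positive because $9(\nu-6)(\nu+2)>\nu^2$. $\square$

E. The restriction on $q$ is close to the best possible.

**Proposition 2E.** *Let $n\geq3$ and $|n-2q|\le\sqrt{2n}$. If a closed manifold has $\Delta+R^q_0>0$, then its metric is conformal to one of positive scalar curvature. Consequently, for $n\ge9$ with $n\equiv1,2\pmod 8$, there is a homotopy $n$-sphere which has no metric with $\Delta+R_0^q>0$ for any such $q$.*

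**Proof.** The mean of the eigenvalues of $R^q$ is $b\operatorname{Scal}$, where
$$b=\frac{q(n-q)}{n(n-1)}=\frac{n^2-\nu^2}{4n(n-1)}\ge\frac{n-2}{4(n-1)} .$$
Thus $\Delta+b\operatorname{Scal}>0$. Since $\Delta\ge0$, the conformal Laplacian is positive. In the stated dimensions there are homotopy spheres with no metric of positive scalar curvature [Hi]. $\square$

# 3 Convex boundaries: pointwise positivity

A. Call a compact manifold $W$ *admissible* if it has a metric and a weight $f$ with $R^q_f>0$, such that $\partial W$ is strictly convex or empty.

We shall join weights by the regularized maximum $\frac12(f_1+f_2)+\sigma(f_1-f_2)$, where $\sigma$ is smooth, even and convex, and $\sigma(s)=|s|/2$ for $|s|\ge1$. Its Hessian dominates a convex combination of the two Hessians. So it preserves both $R^q_f\ge0$ and $R^q_f>0$.

**Lemma 3A.** *(i) Suppose that $R^q_f\ge0$ on $W$, with strict inequality somewhere in each component, and that $\partial W$ is weakly convex. Then $W$ is admissible.*

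*(ii) Let $W$ be admissible. Let $g_1$ be any metric near $\partial W$ for which $\partial W$ is strictly convex, and let $u\le0$ be a defining function for $\partial W$. Then there are $K>0$ and a metric on $W$, equal to a constant multiple of $g_1$ near $\partial W$, with the following property. For all large $A$, some weight $f$ with $R^q_f>0$ equals $Ae^{Ku}+\mathrm{const}$ near $\partial W$.*

**Proof.** (i) Choose a function $\psi$ with negative outward derivative on $\partial W$, all of whose critical points lie where $R^q_f>0$. Put $h=-\varepsilon e^{K\psi}$, and replace $(g,f)$ by $(e^{2h}g,f+\nu h)$. By (2.1), the new curvature term multiplied by $e^{2h}$ is
$$R^q_f-q\operatorname{tr}\operatorname{Hess}h+O(|dh|+|dh|^2)=R^q_f+\varepsilon e^{K\psi}\big(qK^2|d\psi|^2+O(K)\big)+O_K(\varepsilon^2).$$
This is positive if we take $K$ large and then $\varepsilon$ small. The boundary becomes strictly convex because $h$ increases outwards.

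(ii) In normal coordinates near the boundary, each of the two metrics has the form $dt^2+g_t$ with $\partial_tg_t>0$. Multiply $g_1$ by a constant so large that its slices exceed those of the given metric. We can then join the two families on an added collar, keeping $\partial_tg_t>0$.

On this collar and slightly beyond it, $e^{K_0t}$ is strictly convex for large $K_0$. Extend the weight arbitrarily. Add a large multiple of a convex nondecreasing function of $e^{K_0t}$ which vanishes near the inner edge of this region and has positive derivative on the added collar. This gives a weight $f_0$ with $R^q_{f_0}>0$.

For large $K$ the function $e^{Ku}$ is strictly convex on some collar $\{-\delta\le u\le0\}$. On this collar take the regularized maximum of $f_0$ and $A(e^{Ku}-1)+\max f_0+2$, with $A$ large. $\square$

B. We next construct the core $E=D(\xi)$ of a handle of index $i\ge1$ over $C$. On $\partial E$ let $g_0$ be the local product metric $\frac14(g_{S^{i-1}}+g_C)$.

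**Lemma 3B.** *Let $q\ge2$. Suppose that $C$ is a point and $i\ne q$, or that $C$ is a lens space and $q\in\{i+1,i+2\}$. Then there is a constant $c_0>0$ such that, for all large $A$, there are a metric on $E$ and a function $F$ with these properties:*

*(i) the metric is $dt^2+(1+t)^2g_0$ on a collar $\partial E\times[0,3]$;*

*(ii) $F$ is defined on $\{t\ge2\}$ and equals $A(1+t)^2$ for $2\le t\le3$;*

*(iii) on $\{t\geq 2\}$ we have $R^q_F\ge0$, and $R^j_F\ge-c_0$ for all $j$.*

**Proof.** We use metrics $dt^2+\rho(t)^2g_{S^{i-1}}+\ell(t)^2g_C$ and functions $F(t)$. The Hessian of $F$ has eigenvalues $F''$, $F'\rho'/\rho$ and $F'\ell'/\ell$.

On $[0,4]$ put $\ell=(1+t)/2$ and $F=A(1+t)^2$. Fix a concave nondecreasing $\rho$ which equals $(1+t)/2$ on $[0,3]$ and is constant near $t=4$. Then $\operatorname{Hess}F\ge0$ on $[2,4]$. If $C$ is a point, the curvature operator is nonnegative there. If $C$ is a lens space, every monomial $q$-form has a leg along $C$, since $q>i$, and this leg contributes $2A$. In both cases $R^q_F\ge0$ on $[2,4]$ for large $A$.

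For $t\ge4$ the curvature operator will be nonnegative, and we shall have $\operatorname{Hess}F\ge-1$. So the bound on $R_F^j$ holds with $c_0$ independent of $A$. We keep $\rho$ constant until the final cap. When $i=1$, capping means joining the two ends.

Suppose that $C$ is a point. A monomial with leg $\partial_t$ has $q-1\ge1$ legs on the sphere, and $q-1\ne i-1$. By (0.1) its eigenvalue is at least $\rho^{-2}$. Monomials without this leg receive nothing from $\operatorname{Hess}F$. So we may decrease $F'$ slowly to zero, and then close with a concave cap on which $F$ is constant.

Suppose that $C$ is a lens space. On $[4,5]$ keep $F''\ge0$ and make $F'$ equal to a constant $F_0$ near $t=5$. On the same interval bend $\ell$ concavely until its slope is a small $\varepsilon>0$. For $t\ge5$ let
$$F''=-3\chi F'\ell'/\ell,$$
where now $\chi$ rises from $0$ to $1$ on $[5,6]$. Then $0<F'\le64F_0\ell^{-3}$.

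On monomials without the leg $\partial_t$ the Hessian term is nonnegative. On those with this leg and $j\geq 1$ legs along $C$, it equals $(j-3\chi)F'\ell'/\ell$. This is nonnegative for $j=3$. For $j=1,2$ it is at least $-128F_0\varepsilon\ell^{-4}$, while (0.1) is at least $2(1-\varepsilon^2)\ell^{-2}$. So $R^q_F\ge0$ if $\varepsilon$ is small. Continue until $\ell$ is very large, and then bend it concavely to a constant $\ell_\infty$. Now $F'$ is a constant of size $O(\ell_\infty^{-3})$.

Close the sphere with a fixed concave cap whose sectional curvatures are at least a positive multiple of $|\rho'|$. Such a cap is obtained by taking $|\rho'|$ convex where it leaves zero, and the curvature positive from there on. Cut $F'$ off to zero where $|\rho'|\ge\frac12$, or anywhere if $i=1$. Then $\operatorname{Hess}F=O(\ell_\infty^{-3})$, and for $i\ge2$ it is $O(\ell_\infty^{-3}|\rho'|)$.

A monomial with one or two legs along $C$ has eigenvalue (0.1) at least $2\ell_\infty^{-2}$. A monomial with three legs along $C$ has $q-3\le i-1$ legs on the cap. If it has none, its Hessian term vanishes. Otherwise (0.1) is at least a positive multiple of $|\rho'|$. So $R^q_F\ge0$ for large $\ell_\infty$. $\square$

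C. **Proposition 3C.** *Admissibility is preserved by attaching a handle whose core is as in Lemma 3B.*

**Proof.** Let $W_1$ be the result of attaching the handle to $W$, with corners smoothed. Locally the handle is $E\times\{|y|\le1\}$. On its part $\{0<t\le3\}$ use the metric
$$g_1=|dy|^2+\big(1+\tau\chi(t)|y|^2\big)^2\big(dt^2+(1+t)^2g_0\big),$$
where $\chi\ge0$ is one for $t\le\frac32$ and zero for $t\ge2$.

The function $\psi=(1+t)^2+|y|^2$ has Hessian $2g_1$ when $\tau=0$. Fix $\tau>0$ so small that $\psi$ is still strictly convex. The function $|y|^2$ is convex, and it is strictly convex where $\chi>0$ and $y\ne0$.

Choose a convex function $\omega$ with $\omega(s)=0$ for $s\le2$ and $\omega(s)=s-3$ for $s\ge4$. Put
$$u=|y|^2-1+\omega\big((1+t)^2\big).$$
Then $\operatorname{Hess}u\ge(1-\omega')\operatorname{Hess}|y|^2+\omega'\operatorname{Hess}\psi$. At a point of $\{u\ge0\}$, either $\omega'>0$, or else $|y|=1$ and $t<1$. Hence $u$ is strictly convex on $\{u\ge0,\ t\le3\}$.

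The set $\{u=0\}$ is a smooth, strictly convex hypersurface in $\{t\le1\}$. For small $t$ it coincides with the side $\{|y|=1\}$ of the handle. So $W'=W\cup\{u\le0\}$ is a smooth manifold diffeomorphic to $W$.

Extend $u$ and $g_1$ to a neighbourhood of all of $\partial W'$, altering them only near $t=0$. We can make $\partial W'$ strictly convex everywhere. To do so, multiply the metric by $e^{K_1\zeta u}$ with $K_1$ large, where $\zeta\ge0$ vanishes for $t\ge\frac14$ and equals one wherever $g_1$ has been altered or extended.

Now apply Lemma 3A(ii) to $W'$, and rescale so that the metric is $g_1$ near $\partial W'$. The weight $Ae^{Ku}+\mathrm{const}$ continues over $\{u\ge0,\ t\le3\}$. For large $A$ it has $R^q_f>0$ there too.

On $\{t\ge2\}$ use the local product of the metric of Lemma 3B with $|dy|^2$, and the weight $F+c_0|y|^2+\mathrm{const}$. A monomial with a leg in the $y$ directions gains at least $2c_0$, so $R^q_f\ge0$. Choose the parameter in Lemma 3B and the additive constant so that this weight is far below the previous one at $t=2$ and far above it at $t=3$. Join the two by a regularized maximum.

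We now have $R^q_f\ge0$ on $W_1$, with strict inequality on $W'$, and $\partial W_1$ is weakly convex. Lemma 3A(i) completes the proof. $\square$

D. **Theorem 3D.** *Let $M^n$ be closed and simply connected, $n\ge 9$, and let $2\le q\le n-2$. The following are equivalent:*

*(i) $H^q(M;\mathbb R)=0$;*

*(ii) $M$ has a metric and a function $f$ with $R^q_f>0$;*

*(iii) $M\times S^N$ has a metric with $R^q>0$ for all large $N$.*

**Proof.** Assume (i). If $q\le n/2$, then $q\le n-5$, and we take the function of Proposition 1C(i). Otherwise we take the negative of the function for $n-q$. In either case no isolated critical point has index $q$, and every lens space has positive index $q-2$ or $q-1$.

A handle of index zero is a Euclidean ball, which is admissible with $f=|y|^2$. All other handles are covered by Proposition 3C. This gives (ii).

Assume (ii), and let $N>q$. Put $\phi=e^{-f/N}$ and give $M\times S^N$ the metric $g+\varepsilon^2\phi^2g_{S^N}$. By $O(N)$-invariance its Weitzenböck term preserves the number $j$ of legs along the sphere. For $j=0$ it is
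$$R^q-N\,d\Lambda^q(\operatorname{Hess}\phi/\phi)=R^q_f-\tfrac1N\,d\Lambda^q(df\otimes df),$$
which is positive for large $N$. For $1\le j\le q$ it is $j(N-j)(\varepsilon\phi)^{-2}$ plus terms independent of $\varepsilon$, and so is positive for small $\varepsilon$. This gives (iii).

Finally, (iii) implies (i) by Bochner's theorem. $\square$

**Corollary 3D.1.** *Every finite abelian group occurs as $H_q(M;\mathbb Z)$ for a closed simply connected manifold $M$ with $R^q>0$, for each $q\ge2$.*

**Proof.** Embed a Moore space for the group, in degree $q$, in a Euclidean space of large dimension. Apply the theorem to the boundary of a regular neighbourhood. $\square$

E. We end with some remarks and open questions.

1. For a gradient Brownian flow $F_t$, the conditional expectation of $\Lambda^qTF_t$ given the path of the base point is parallel translation damped by $R^q$ [E-Y]. By the Feynman–Kac formula, $\Delta+R^q_0>0$ makes its expected norm decay exponentially. So in the range of Theorem 2D, this conditioned form of moment stability can be arranged whenever $H^q(M;\mathbb R)=0$. In contrast, moment stability of $\Lambda^qTF_t$ itself forces $H_q(M;\mathbb Z)=0$ [E-R, Theorem 2B].

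2. Simple connectivity was used only in §1. For instance, with $q=2$ we may add handles of indices $1$ and $n-1$ to a manifold $M$ satisfying Theorem 3D(i). Then $(M\#(S^1\times S^{n-1}))\times S^N$ has $R^2>0$ for large $N$. It has infinite fundamental group, and its $\pi_2$ can contain any prescribed finite abelian group. So $R^2>0$ together with infinite $\pi_1$ does not give $\pi_2=0$, a possibility raised in [E-R, §5G]. We do not know the right converse for general fundamental groups.

3. If $|n-2q|\le\sqrt{2n}$, are $H^q(M;\mathbb R)$ and the obstructions to positive scalar curvature the only obstructions to $\Delta+R^q_0>0$ on a simply connected manifold? One can ask the same about $R^q>0$ on $M$ itself, with no weight and no sphere factor. Our methods answer neither question.
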